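\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\wh}{\widehat}
\newcommand{\vep}{\varepsilon}
\newcommand{\cals}{{\mathcal S}}
\newcommand{\call}{{\mathcal L}}
\newcommand{\one}{{\bf 1}}

\begin{document}
\title[Subexponential infinitely divisible densities]{A short proof of Matsui's theorem on subexponential densities of infinitely divisible distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mu$ be an infinitely divisible distribution on the real line with density $f$ and L\'evy density $g$. Under a monotonicity condition on $g$, Matsui proved the equivalence of three statements: $f$ is subexponential and almost decreasing; $g$ is subexponential; $g$ is long-tailed and $f\sim g$. We give a short elementary proof that needs no additional hypothesis. It rests on one estimate: if $w$ is subexponential and almost decreasing and $g=O(w)$, then $f/w-\mu*(g/w)\to0$. The choice $w=g$ gives the direct part, and the choice $w=f$ leads to the converse. The same estimate settles the compound Poisson case.
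\end{abstract}
\maketitle

\section{Introduction}
An infinitely divisible distribution is subexponential exactly when the tail of its L\'evy measure is, and the two tails are then equivalent. This is due to Embrechts, Goldie and Veraverbeke \cite{EGV} on the half-line, and to Pakes \cite{Pakes} and Watanabe \cite{W08} on the line.

The corresponding problem for densities was solved for self-decomposable laws by Watanabe and Yamamuro \cite{WY}. On the half-line it was treated by Watanabe \cite{W20} and, for compound Poisson laws, by Shimura and Watanabe \cite{SW}. Matsui \cite{M} obtained the two-sided theorem that concerns us here. Analogues for local subexponentiality were later given by Matsui and Watanabe \cite{MW}.

The proof in \cite{M} has several layers. A compound Poisson theorem is established first, from factorization results, a logarithmic series and the Kesten bound for densities \cite{FKZ,FT}. The direct part of the general theorem is reduced to that case. The converse part passes to local subexponentiality and invokes a characterization from \cite{WY}, which in turn depends on the theory of convolution equivalence in \cite{W08}.

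The purpose of this paper is to prove the theorem without any of these tools. For an almost decreasing long-tailed function $w$, subexponentiality means that the restriction $w_A$ of $w$ to $(A,\infty)$ satisfies $w_A*w_A\le\vep w_A$ once $A$ is large. So if $g=O(w)$ and the L\'evy measure is cut at a high level $A$, only the first term of the Poisson series of large jumps matters. This gives
\begin{equation}\label{eq:idea}
 f/w-\mu*(g/w)\longrightarrow0 .
\end{equation}
With $w=g$ we read off $f\sim g$. With $w=f$ we get $\mu*(g/f)\to1$, and it only remains to remove $\mu$. Fatou's lemma does this when $g$ is asymptotically monotone, and a convolution inverse does it when $\mu$ is compound Poisson. Apart from textbook analysis, the only result we quote is the standard one on exponential moments of infinitely divisible laws.

Several ingredients have a history. The criterion just mentioned is a uniform version of a classical one (see \cite[Chapter 4]{FKZ}). Uniform smallness of such truncated convolutions, together with a high cut of the L\'evy measure, was used by Kaleta and Sztonyk \cite{KS} to find the asymptotics of heat kernels; see also Kaleta and Ponikowski \cite{KP}. Tauberian arguments for converse statements appear in \cite{W08}, by way of Wiener's approximation theorem, which we do not need. Bounding a convolution square by the second term of the Poisson series is a classical device, also used in \cite{M}, and the tilting argument of Subsection \ref{sub:abs} is taken from \cite{W20,M}. Our contribution is the formula \eqref{eq:idea} with a free weight $w$, and the deduction of both directions from it.

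Section \ref{sec:prel} fixes notation. Section \ref{sec:main} states the theorems and the auxiliary results. Section \ref{sec:cp} states the compound Poisson theorem and gives an example separating it from the general case. All proofs are in Section \ref{sec:proofs}. Theorem numbers from \cite{M} refer to its arXiv version.

\section{Preliminaries}\label{sec:prel}
All functions are Borel measurable. Unless otherwise indicated, limits and the symbols $\sim$, $O$, $o$ refer to $x\to\infty$. A subscript on the letters $g,u,w$ denotes truncation:
\[
 w_A=w\one_{(A,\infty)} .
\]
For a finite measure $\sigma$ and a function $v$ that is non-negative or bounded, we put $\sigma*v(x)=\int v(x-y)\sigma(dy)$ for \emph{every} $x$. Convolutions of non-negative functions are likewise defined at every point, and by Tonelli's theorem they may be rearranged pointwise. For an integrable $k\ge0$, define the function $E(k)$ and the measure $e^{*k}$ by
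\[
 E(k)=\sum_{n\ge1}\frac{k^{*n}}{n!},\qquad e^{*k}(dx)=\delta_0(dx)+E(k)(x)\,dx .
\]
If $k$ is bounded, so is $E(k)$. The binomial formula and the inequality $1/n!\le 1/(n-1)!$ give, pointwise,
\begin{equation}\label{eq:E}
 E(k+l)=E(k)+e^{*k}*E(l),\qquad E(k)\le e^{*k}*k .
\end{equation}

\begin{definition}
Let $w:\R\to[0,\infty)$.

(i) We call $w$ long-tailed, and write $w\in\call$, if $w(x)>0$ for large $x$ and $w(x+y)\sim w(x)$ for each $y\in\R$.

(ii) We write $w\in\cals_+$ if $w\in\call$, $m=\int_0^\infty w<\infty$ and $w_0*w_0\sim2mw$. In other words, $w_0/m$ is a subexponential probability density.
\end{definition}

\begin{definition}
Let $w:\R\to[0,\infty)$.

(i) We call $w$ almost decreasing (al.d.) if there are $x_0$ and $K$ such that $w(t)\le Kw(s)$ whenever $t\ge s>x_0$.

(ii) We call $w$ asymptotic to a non-increasing function (a.n.i.) if it is positive and locally bounded on some $[x_0,\infty)$, and both $\sup_{t\ge x}w(t)$ and $\inf_{x_0\le t\le x}w(t)$ are asymptotically equivalent to $w(x)$.
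\end{definition}

Throughout, $\mu$ is an infinitely divisible distribution on $\R$ with L\'evy measure $\nu(dy)=g(y)dy$ and characteristic function
\begin{equation}\label{eq:LK}
 \wh\mu(z)=\exp\Big\{iaz-\frac{b^2z^2}2+\int\big(e^{izy}-1-izy\one_{\{|y|\le1\}}\big)g(y)\,dy\Big\}.
\end{equation}
We use the following fact \cite[Theorem 25.17]{Sato}. If the L\'evy measure of an infinitely divisible law $\sigma$ has support bounded above, then $\int e^{\gamma y}\sigma(dy)<\infty$ for every $\gamma>0$, and the L\'evy--Khintchine formula for $\wh\sigma$ remains valid at $z-i\gamma$ for real $z$.

Let $A\ge0$ be such that $\lambda_A=\nu((A,\infty))$ is finite. We denote by $\rho_A$ the measure with Fourier transform $\wh\mu\exp(-\wh{g_A})$. It is $e^{-\lambda_A}$ times an infinitely divisible law with L\'evy measure $\nu|_{(-\infty,A]}$, and describes $\mu$ on the event that no jump exceeds $A$. Thus
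\begin{equation}\label{eq:rho}
 \mu=\rho_A*e^{*g_A},\qquad \rho_A\le\mu,\qquad \rho_A(\R)=e^{-\lambda_A},
\end{equation}
and $\int e^{\gamma y}\rho_A(dy)<\infty$ for every $\gamma>0$.

\section{Main results}\label{sec:main}
Let $f$ be a density of $\mu$, or of its absolutely continuous part. The three properties to be compared are
\begin{align*}
 (\mathrm{i})\quad& f\in\cals_+\text{ and }f\text{ is al.d.};\\
 (\mathrm{ii})\quad& g_1\in\cals_+;\\
 (\mathrm{iii})\quad& g_1\in\call\text{ and }f\sim g .
\end{align*}
In \cite{M} the function $g_1$ is divided by $\lambda_1$, so that $f\sim g$ appears there as $f/g_1\to\lambda_1$. We also consider the one-sided condition
\begin{equation}\label{eq:T}
 g(x)>0\text{ for large }x,\qquad\limsup_{x\to\infty}\frac{g(x+t)}{g(x)}\le1\quad\text{for each }t>0 .
\end{equation}
An a.n.i.\ function $g$ is al.d.\ and satisfies \eqref{eq:T}, because $\sup_{t\ge x}g(t)\sim g(x)$.

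Parts (a) and (b) of the next theorem are the main result of \cite{M} (Theorem 3.2 there). Part (c) is the slightly stronger converse that our proof delivers.

\begin{theorem}\label{thm:main}
Suppose that $\nu(\R)=\infty$ and that $g_1$ is bounded. Let $\mu_0$ be the law given by \eqref{eq:LK} with $a=b=0$ and with $g\one_{[-1,1]}$ in place of $g$. Suppose that $\mu_0$ has a density $p_0$ with $e^{\gamma x}p_0(x)\to0$ for some $\gamma>0$. Then $\mu$ has a density $f$ for which the following hold.
\begin{itemize}
\item[(a)] If $g$ is a.n.i., then {\rm(i)}, {\rm(ii)} and {\rm(iii)} are equivalent.
\item[(b)] If $g$ is al.d., then {\rm(ii)} and {\rm(iii)} are equivalent, and they imply {\rm(i)}.
\item[(c)] If $g$ satisfies \eqref{eq:T}, then {\rm(i)} implies {\rm(ii)} and {\rm(iii)}, and also that $g$ is al.d.
\end{itemize}
\end{theorem}

The variant \cite[Theorem 3.5]{M} is obtained in the same way. Let $\mu_+$ be the law given by \eqref{eq:LK} with $a=b=0$ and with $g\one_{(0,\infty)}$ in place of $g$.

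\begin{theorem}\label{thm:abs}
Suppose that $g_1$ is bounded and $\int|\wh\mu_+(z)|\,dz<\infty$. Then $\mu$ has a continuous density $f$, and {\rm(a)}, {\rm(b)} and {\rm(c)} hold for it.
\end{theorem}

\subsection{Two elementary properties of almost decreasing functions}
Both lemmas are of a familiar kind. We prove them for completeness.

\begin{lemma}\label{lem:shift}
Let $w\in\call$ be al.d.\ and let $\gamma>0$. Then $e^{-\gamma x}=o(w(x))$. Moreover there is $x_0>0$ such that
\[
 \frac{\sigma*(vw)(x)}{w(x)}-\sigma*v(x)\longrightarrow0
\]
for every bounded function $v$ vanishing on $(-\infty,x_0]$ and every finite measure $\sigma$ with $\int e^{\gamma y}\sigma(dy)<\infty$. In particular, $(\sigma*w_A)/w\to\sigma(\R)$ for $A\ge x_0$.
\end{lemma}

\begin{lemma}\label{lem:crit}
Let $w\in\call$ be al.d.\ and integrable on $(0,\infty)$. Then $w\in\cals_+$ if and only if
\begin{equation}\label{eq:crit}
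 \inf_{A>0}\ \limsup_{x\to\infty}\frac{w_A*w_A(x)}{w(x)}=0 .
\end{equation}
In that case:
\begin{itemize}
\item[(1)] for each $\vep>0$ and all large $A$, we have $w_A*w_A\le\vep w_A$ on all of $\R$;
\item[(2)] every non-negative function that is integrable on $(0,\infty)$ and asymptotically equivalent to $w$ is al.d.\ and belongs to $\cals_+$.
\end{itemize}
\end{lemma}

\subsection{Linearization of the density}
The hypotheses of the theorems serve only to secure the following condition.

\medskip\noindent
{\bf Condition (H).} There are $c\ge0$ and $\gamma>0$ such that $g_c$ is bounded and integrable, and the absolutely continuous part of $\rho_c$ has a density $r$ with $r(x)=O(e^{-\gamma x})$.
\medskip

Under (H) we always work with the function
\begin{equation}\label{eq:f}
 f=r+\rho_c*E(g_c).
\end{equation}
By \eqref{eq:rho} it is a density of the absolutely continuous part of $\mu$. The first step is to move the cut from $c$ to any higher level.

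\begin{lemma}\label{lem:cut}
Under {\rm(H)}, for every $A\ge c$,
\[
 0\le f(x)-\rho_A*E(g_A)(x)=O(e^{-\gamma x}).
\]
\end{lemma}

The next proposition is the precise form of \eqref{eq:idea}.

\begin{proposition}[Linearization]\label{prop:lin}
Assume {\rm(H)}. Let $w\in\cals_+$ be al.d., and let $u\ge0$ be a bounded function on $\R$ with $g(x)=u(x)w(x)$ for large $x$. Then
\[
 \frac{f(x)}{w(x)}-\mu*u(x)\longrightarrow0 .
\]
\end{proposition}

\begin{proposition}\label{prop:b}
Assume {\rm(H)} and let $g$ be al.d. Then {\rm(ii)} and {\rm(iii)} are equivalent, and they imply {\rm(i)}.
\end{proposition}

\section{The compound Poisson case}\label{sec:cp}
For compound Poisson laws the converse needs no condition such as \eqref{eq:T}.

\begin{theorem}\label{thm:cp}
Let $g$ be bounded with $\lambda=\int g\in(0,\infty)$. Put $\mu=e^{-\lambda}e^{*g}$ and $f=e^{-\lambda}E(g)$. The following are equivalent:
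\begin{itemize}
\item[(i$'$)] $f\in\cals_+$ and $f$ is al.d.;
\item[(ii$'$)] $g\in\cals_+$ and $g$ is al.d.;
\item[(iii$'$)] $g\in\call$, $g$ is al.d.\ and $f\sim g$.
\end{itemize}
\end{theorem}

This is \cite[Theorem 4.1]{M}, which is written in terms of the probability densities $f/(1-e^{-\lambda})$ and $g/\lambda$. Theorem 3.1 of \cite{M} is deduced there from this statement by discarding the shift and the Gaussian factor.

It is asked in \cite[Section 4]{M} how far the a.n.i.\ assumption can be relaxed when $\nu(\R)=\infty$. By (b) and (c), it can be relaxed to al.d.\ together with \eqref{eq:T}. Proposition \ref{prop:lin} also shows that al.d.\ alone is not enough.

\begin{example}
Let $g(x)=x^{-2}(2+\sin x^2)\one_{\{x>0\}}$, which is al.d. Since $|\wh\mu_+(z)|\le e^{-\pi|z|/2}$, Theorem \ref{thm:abs} applies, and its proof shows that (H) holds. The function $w(x)=x^{-2}\one_{\{x>1\}}$ belongs to $\cals_+$, because $w_A*w_A\le8w/A$ for $A\ge1$. For $u(x)=2+\sin x^2$ the Riemann--Lebesgue lemma gives
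\[
 \mu*u(x)=2+\operatorname{Im}\Big(e^{ix^2}\int e^{-2ixy}e^{iy^2}f(y)\,dy\Big)\longrightarrow2 .
\]
Hence $f(x)\sim2x^{-2}$ and (i) holds. But (iii) fails, and by (b) so does (ii).
\end{example}

\section{Proofs}\label{sec:proofs}
We prove the auxiliary results first, and then Theorems \ref{thm:cp}, \ref{thm:main} and \ref{thm:abs}.

\subsection{Proofs of the auxiliary results in Section \ref{sec:main}}

\begin{proof}[Proof of Lemma \ref{lem:shift}]
Choose $x_0>0$ and $K$ such that $0<w(t)\le Kw(s)$ and $w(s)\le e^{\gamma/2}w(s+1)$ for $t\ge s>x_0$. Let $x$ and $x-y$ exceed $x_0$, and put $y^+=\max(y,0)$ and $n=\lceil y^+\rceil$. Then
\[
 w(x-y)\le e^{\gamma n/2}w(x-y+n)\le Ke^{\gamma(y^++1)/2}w(x).
\]
Taking $x-y=x_0+1$ gives $e^{-\gamma x/2}=O(w(x))$, which proves the first claim. The same bound justifies dominated convergence in
\[
 \frac{\sigma*(vw)(x)}{w(x)}-\sigma*v(x)=\int v(x-y)\Big(\frac{w(x-y)}{w(x)}-1\Big)\sigma(dy),
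\]
where the integrand tends to $0$ for each $y$. For the last claim take $v=\one_{(A,\infty)}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:crit}]
For $x>2A$,
\[
 w_0*w_0(x)=2\int_0^Aw(x-y)w(y)\,dy+w_A*w_A(x).
\]
Lemma \ref{lem:shift} with $\sigma(dy)=\one_{(0,A]}(y)w(y)dy$ therefore gives
\[
 \frac{w_0*w_0(x)}{w(x)}-2\int_0^\infty w=\frac{w_A*w_A(x)}{w(x)}-2\int_A^\infty w+o(1).
\]
Since $w_A*w_A$ decreases as $A$ increases, letting $A\to\infty$ proves the criterion.

Under \eqref{eq:crit} there are $B$ and $T$ with $w_B*w_B\le\vep w$ on $(T,\infty)$. For $A\ge\max(B,T)$, the function $w_A*w_A$ is at most $w_B*w_B$ and vanishes on $(-\infty,A]$. This gives (1). Finally, long-tailedness, the al.d.\ property and \eqref{eq:crit} are all preserved under asymptotic equivalence, which gives (2).
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:cut}]
Put $k=g\one_{(c,A]}$, so that $g_c=k+g_A$ and $\rho_A=\rho_c*e^{*k}$. By \eqref{eq:f} and \eqref{eq:E},
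\[
 0\le f-\rho_A*E(g_A)=r+\rho_c*E(k)\le r+\rho_A*k .
\]
Here $\rho_A*k(x)\le(\sup k)\,\rho_A([x-A,\infty))=O(e^{-\gamma x})$ by Markov's inequality.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lin}]
Let $C>\sup u$ and $0<\vep<1$, and take $x_0$ from Lemma \ref{lem:shift}. By Lemma \ref{lem:crit}(1) we can fix $A\ge\max(c,x_0)$ so large that
\[
 g_A=u_Aw,\qquad\lambda_A\le\vep,\qquad C\,w_A*w_A\le\vep w_A .
\]
Since $g_A\le Cw_A$, induction gives $g_A^{*n}\le C\vep^{n-1}w_A$. Hence
\[
 g_A\le E(g_A)\le g_A+C\vep w_A .
\]
Convolve with $\rho_A$ and divide by $w$. Lemmas \ref{lem:cut} and \ref{lem:shift} yield
\[
 \rho_A*u_A+o(1)\le\frac fw\le\rho_A*u_A+C\vep+o(1).
\]
On the other hand, by \eqref{eq:rho},
\[
 0\le\mu*u(x)-\rho_A*u_A(x)\le C(1-e^{-\lambda_A})+C\rho_A([x-A,\infty))\le C\vep+o(1).
\]
Thus $\limsup|f/w-\mu*u|\le C\vep$, and $\vep$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:b}]
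{\bf (ii) implies (iii) and (i).} Proposition \ref{prop:lin} with $w=g_1$ and $u\equiv1$ gives $f\sim g$. Then (i) follows from Lemma \ref{lem:crit}(2).

\smallskip\noindent
{\bf (iii) implies (ii).} For all large $A$ we have $e^{-\lambda_A}>1/2$ and, by Lemma \ref{lem:shift}, $\rho_A*g_A\sim e^{-\lambda_A}g$. So there is $B\ge A$ with $\rho_A*g_A\ge g_B/2$ on $\R$. Keeping two terms of $E(g_A)$ in Lemma \ref{lem:cut}, we find
\[
 f\ge\rho_A*g_A+\tfrac12(\rho_A*g_A)*g_A\ge\rho_A*g_A+\tfrac14\,g_B*g_B .
\]
Since $f\sim g$, it follows that $\limsup\,(g_B*g_B)/g\le4(1-e^{-\lambda_A})$. The right side tends to $0$ as $A\to\infty$, so $g_1$ satisfies \eqref{eq:crit}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:cp}}
Let $k=g\one_{(-\infty,0]}$. Then $\rho_0=e^{-\lambda}e^{*k}$, and $r=e^{-\lambda}E(k)$ vanishes on $(0,\infty)$. So (H) holds with $c=0$, and by \eqref{eq:E} the function \eqref{eq:f} is $e^{-\lambda}E(g)$. Lemma \ref{lem:crit}(2) lets us pass between $g$ and $g_1$. Hence Proposition \ref{prop:b} shows that (ii$'$) and (iii$'$) are equivalent and imply (i$'$).

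Assume (i$'$). As $g\le e^\lambda f$, there is a bounded $u\ge0$ equal to $g/f$ for large $x$. Proposition \ref{prop:lin} with $w=f$ gives $\mu*u\to1$. The finite signed measure
\[
 \tau(dx)=e^{\lambda}\Big(\delta_0(dx)+\sum_{n\ge1}\frac{(-1)^n}{n!}g^{*n}(x)\,dx\Big)
\]
satisfies $\tau*\mu=\delta_0$ and $\tau(\R)=1$. By dominated convergence, $u=\tau*(\mu*u)\to1$. Thus $g\sim f$, and (ii$'$) follows from Lemma \ref{lem:crit}(2).\qed

\subsection{Proof of Theorem \ref{thm:main}}\label{sub:main}
{\bf Condition (H) holds with $c=1$.} We have $\rho_1=e^{-\lambda_1}\mu_0*\eta*N(a,b^2)$, where $\eta$ is the compound Poisson law with L\'evy measure $\nu|_{(-\infty,-1)}$. If $b=0$, then $\rho_1$ has the density
\[
 r(x)=e^{-\lambda_1}\int_{(-\infty,0]}p_0(x-a-y)\,\eta(dy)=O(e^{-\gamma x}),
\]
which we set to zero on the null set where the integral diverges. If $b>0$, the normal density is at most $Ce^{-\gamma x}$ on $\R$ for some $C$. So $\rho_1$ has a density
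\[
 r(x)\le Ce^{-\gamma x}\int e^{\gamma y}(\mu_0*\eta)(dy)=O(e^{-\gamma x}).
\]
In both cases $\mu$ is absolutely continuous, and we take the density \eqref{eq:f}.

Part (b) is now Proposition \ref{prop:b}, and (a) follows from (b) and (c). It remains to prove (c). Assume (i) and \eqref{eq:T}.

\smallskip\noindent
{\bf The ratio $g/f$ is ultimately bounded.} Choose $B$ with $\rho_1([-B,\infty))>0$. For $y\ge-B$, condition \eqref{eq:T} gives $\liminf g_1(x-B-y)/g(x)\ge1$. Since $f\ge\rho_1*g_1$, Fatou's lemma yields
\[
 \liminf_{x\to\infty}\frac{f(x-B)}{g(x)}\ge\rho_1([-B,\infty))>0 .
\]
As $f\in\call$, we obtain $g=O(f)$. Let $u\ge0$ be a bounded function equal to $g/f$ for large $x$. Proposition \ref{prop:lin} with $w=f$ gives
\[
 \mu*u(x)\longrightarrow1 .
\]

\smallskip\noindent
{\bf The ratio $g/f$ tends to $1$.} Let $x_n\to\infty$ be any sequence along which $u(x_n)$ has a limit $\ell$. By \eqref{eq:T} and $f\in\call$,
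\[
 \limsup_{n\to\infty}u(x_n+t)\le\ell\le\liminf_{n\to\infty}u(x_n-t)\qquad\text{for each }t\ge0 .
\]
For any $B>0$, apply Fatou's lemma on $\{y\ge-B\}$ in the first line below, and its reverse form for bounded functions on $\{y\le B\}$ in the second:
\begin{align*}
 1&=\lim_{n\to\infty}\int u(x_n-B-y)\,\mu(dy)\ge\ell\,\mu([-B,\infty)),\\
 1&=\lim_{n\to\infty}\int u(x_n+B-y)\,\mu(dy)\le\ell+(\sup u)\,\mu((B,\infty)).
\end{align*}
Letting $B\to\infty$ gives $\ell=1$. Since $u$ is bounded, $u\to1$, that is, $g\sim f$. By Lemma \ref{lem:crit}(2), $g_1$ is al.d.\ and belongs to $\cals_+$. This proves (c).\qed

\subsection{Proof of Theorem \ref{thm:abs}}\label{sub:abs}
In Subsection \ref{sub:main} the hypotheses were used only to obtain (H) with $c=1$ and with $\rho_1$ absolutely continuous. So it suffices to check this, and that \eqref{eq:f} is continuous.

Let $\pi$ be the law given by \eqref{eq:LK} with $a=b=0$ and with $g\one_{(0,1]}$ in place of $g$. Then $\rho_1=e^{-\lambda_1}\sigma*\pi$, where $\sigma$ is infinitely divisible with L\'evy measure $\nu|_{(-\infty,0)}$. The function $|\wh\pi|\le e^{2\lambda_1}|\wh\mu_+|$ is integrable, so $\pi$ has a bounded continuous density $p$. Put $M=\int e^xp(x)dx<\infty$. The Fourier transform of $e^xp(x)$ has modulus
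\[
 M\exp\Big\{-\int_0^1(1-\cos zy)\,e^yg(y)\,dy\Big\}\le M|\wh\pi(z)| .
\]
By Fourier inversion, $p(x)\le Ce^{-x}$ on $\R$ for some $C$. Hence $r=e^{-\lambda_1}\sigma*p$ is a bounded continuous density of $\rho_1$, and $r(x)\le Ce^{-x}\int e^y\sigma(dy)$. Thus (H) holds with $c=\gamma=1$, and $f=r+r*E(g_1)$ is continuous.\qed

\end{document}
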